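\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The proportion of intersections of two quadrics over $\Q$
that are everywhere locally soluble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the probability that two random quadratic forms in $n$
variables over $\Z_p$ have a nontrivial common zero. For each $n$ it is
a single rational function of $p$, valid for every prime, which we give
as an explicit finite sum. This yields the density of everywhere locally
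soluble intersections of two quadrics in every dimension, and for
$n\ge8$ the density of those with a rational point. For example, about
86.06\% of intersections of two quadrics in $\PP^3$ have a point over
every $\Q_p$. The proof rests on an analogue, for pairs of quadratic
forms, of Springer's theorem on forms over complete discretely valued
fields.
\end{abstract}

\section{Introduction}

In this paper we find how often two integral quadratic forms in $n$
variables have a common zero everywhere locally. For $n=4$ this is a
question about genus one curves of degree four, and for $n=5$ about
quartic del Pezzo surfaces.

Consider the pairs $Q=(Q_1,Q_2)$ given by
\begin{equation}\label{eq:pair}
Q_1=\sum_{1\le i\le j\le n}a_{ij}x_ix_j,\qquad
Q_2=\sum_{1\le i\le j\le n}b_{ij}x_ix_j .
\end{equation}
We call $Q$ \emph{soluble} over a field if $Q_1$ and $Q_2$ have a
nontrivial common zero there. If the coefficients are integers, the
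\emph{height} $H(Q)$ is the largest of their absolute values. We put
\[
\rho_n=\lim_{X\to\infty}
\frac{\#\{Q : H(Q)\le X,\ Q\text{ soluble over $\R$ and every $\Q_p$}\}}
     {\#\{Q : H(Q)\le X\}} .
\]
For a nonarchimedean local field $K$ with ring of integers $\OO$, let
$\rho_n(K)$ be the Haar measure of the set of $Q\in\OO^{n(n+1)}$ that are
soluble over $K$. Let $\rho_n(\R)$ be the probability of solubility over
$\R$ when the coefficients are independent and uniform in $[-1,1]$.
Our main result is the following.

\begin{theorem}\label{thm:local}
For each $n\ge1$, let $R_n$ be the rational function defined by the
finite sum \eqref{eq:finite} below. Then $\rho_n(K)=R_n(q)$ for every
nonarchimedean local field $K$ whose residue field has $q$ elements.
\end{theorem}

There is no restriction on $q$ or on the characteristic of $K$. For
$n\ge9$ the formula gives $R_n=1$, in agreement with the theorem of
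Demyanov~\cite{Dem} and Birch, Lewis and Murphy~\cite{BLM}. For the
remaining intersections of positive dimension we obtain the following.

\begin{theorem}\label{thm:values}
We have
\[
R_4(t)=1-\frac{(t-1)(t^2-1)(t^3-1)(t^4-1)\,P(t)}
{8(t^7-1)(t^8-1)(t^9-1)(t^{16}-1)},
\]
where
\begin{align*}
P(t)={}&4t^{28}+7t^{26}-t^{25}+15t^{24}-2t^{23}+23t^{22}-t^{21}+27t^{20}+5t^{19}\\
&+21t^{18}+9t^{17}+24t^{16}+14t^{15}+24t^{14}+3t^{13}+30t^{12}+8t^{11}+18t^{10}\\
&+2t^9+23t^8-2t^7+15t^6-t^5+7t^4+3t^3+t^2-3t+3 .
\end{align*}
For $5\le n\le8$, the leading term of $1-R_n(t)$ as $t\to\infty$ is as
follows:
\[
\begin{array}{|c|c|c|c|c|}\hline
n&5&6&7&8\\ \hline
1-R_n(t)\sim&3/(16t^5)&1/(8t^{11})&1/(8t^{21})&1/(16t^{33})\\ \hline
\end{array}
\]
\end{theorem}

The sieve of Poonen and Stoll~\cite{PS} turns these local results into a
global one.

\begin{theorem}\label{thm:global}
Let $n\ge4$. When integral pairs \eqref{eq:pair} are ordered by height,
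the proportion that are soluble over every $\Q_p$ is $\prod_pR_n(p)$, and
\[
\rho_n=\rho_n(\R)\prod_pR_n(p).
\]
If $n\ge8$, then $\rho_n$ is also the proportion that are soluble over $\Q$.
\end{theorem}

Numerically, $R_4(2)\approx0.93176$ and $\prod_pR_4(p)\approx0.8606$.
Summing the largest terms of our formula, without bounding the truncation
error, suggests that $\prod_pR_5(p)\approx0.997$. We leave
$R_5,\dots,R_8$ as finite sums rather than single fractions, and we do
not evaluate the real factor $\rho_n(\R)$.

Exact local densities were previously found for several families defined
by one equation: quadrics~\cite{BCFJK}, plane cubics~\cite{BCF3}, the
curves $z^2=f(x,y)$ with $f$ quartic~\cite{BCF2}, curves of bidegree
$(2,2)$~\cite{FHP}, and cubic hypersurfaces~\cite{BK}. The closest of
these results to ours is that of Fisher, Ho and Park~\cite{FHP}, which
amounts to taking $n=4$ and fixing $Q_2=x_1x_4-x_2x_3$. Product formulae
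are known for very general families~\cite{BBL}, but to our knowledge the
local factors for the family \eqref{eq:pair} had not been determined, or
shown to be rational in $p$, for any $n$ with $4\le n\le8$.

Those computations proceed by reducing modulo $p$, rescaling at the
singular points, and solving a recursion. We use the same operations.
With two equations, however, one may also divide any member of the pencil
by $p$, and these choices trace out a path in the Bruhat--Tits tree of
$\GL_2$. The next theorem says where the path ends. We regard $Q$ as a map
$K^n\to K^2$ and write $B(x,y)=Q(x+y)-Q(x)-Q(y)$. Norms are written
additively, as in \S\ref{sec:notation}.

\begin{theorem}\label{thm:structure}
Let $K$ be a complete discretely valued field, with arbitrary residue
field, and let $Q$ be insoluble over $K$. Then there is a norm $\beta$ on
$K^2$, with values in $\half\Z\cup\{\infty\}$, such that
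\begin{equation}\label{eq:CS}
2\beta(B(x,y))\ge\beta(Q(x))+\beta(Q(y))\qquad\text{for all }x,y\in K^n .
\end{equation}
The norms satisfying \eqref{eq:CS} form a convex subset of the
Bruhat--Tits tree.
\end{theorem}

This Cauchy--Schwarz inequality is a nonarchimedean counterpart of the
fact that an insoluble real pencil in at least three variables contains a
definite form~\cite{Cal}. For one quadratic form the corresponding
inequality underlies Springer's theorem~\cite{Spr}; see \cite{GI,ET} for
its treatment by norms and residue forms, which we adapt in
\S\ref{sec:residue}. Other approaches to insoluble pairs use semistable
models, as in \cite{CV}, or apply the local--global principle of
\cite{CTPS}, in odd residue characteristic, to $Q_1+TQ_2$ over $K(T)$.

Our strategy is to attach to each insoluble pair the nearest vertex or
edge midpoint of the tree at which \eqref{eq:CS} holds. This divides the
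insoluble pairs into disjoint types, each described by congruences on the
coefficients. Rescaling multiplies the density of a type by a power of
$q$, so that only finitely many types need to be evaluated.

Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}.
After some counting over finite fields in \S\ref{sec:counts}, we prove
Theorem~\ref{thm:local} in \S\ref{sec:prooflocal} and
Theorem~\ref{thm:values} in \S\ref{sec:values}.
Theorem~\ref{thm:global} is deduced in Section~\ref{sec:global}.

\section{Insoluble pairs over a complete discretely valued field}
\label{sec:structure}

Throughout this section $K$ is complete for a discrete valuation $v$,
with valuation ring $\OO$, uniformizer $\pi$ and residue field $k$.

\subsection{Notation and preliminaries}\label{sec:notation}

A \emph{norm} on a finite-dimensional $K$-vector space is a function
$\beta$ to $\R\cup\{\infty\}$, infinite only at $0$, with
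$\beta(\lambda w)=v(\lambda)+\beta(w)$ and
$\beta(w+w')\ge\min(\beta(w),\beta(w'))$. A basis $(e_i)$ \emph{splits}
$\beta$ if $\beta(\sum\lambda_ie_i)=\min_i\beta(\lambda_ie_i)$. Any two
norms are split by a common basis \cite{GI,BT}.

The norms on $K^2$, taken up to additive constants, are the points of the
Bruhat--Tits tree; see \cite{BT} and \cite[II.1]{Ser}. Its vertices are
the homothety classes $[M]$ of lattices, where $M$ corresponds to the
norm $\sup\{j:w\in\pi^jM\}$. An edge is given by a chain of lattices
$M_i\supsetneq M_{i+1}$ with $M_{i+2}=\pi M_i$, and its midpoint is the
norm $\half\sup\{i:w\in M_i\}$. Vertices and midpoints will be called
\emph{special points}. The norms
\[
\beta_\delta(w_1,w_2)=\min\bigl(v(w_1),\,v(w_2)+\delta\bigr),\qquad\delta\in\R,
\]
form a line in the tree. Every ray starting at a vertex becomes
$\{\beta_\delta:\delta\ge0\}$ after a change of basis, and $\GL_2(\OO)$
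acts transitively on the points at a given distance from $\beta_0$.

Let $Q$ be insoluble. We say that $Q$ is \emph{definite at} $\beta$ if
\eqref{eq:CS} holds. Writing $v$ also for the least valuation of the
coordinates of a vector, there is a constant $C$ such that
\begin{equation}\label{eq:bound}
v(Q(x))\le2v(x)+C\qquad\text{for all }x\in K^n .
\end{equation}
This follows from compactness if $k$ is finite, and from Greenberg's
approximation theorem~\cite{Gr} in general.

A \emph{model} of $Q$ is a pair of lattices $L\subset K^n$,
$M\subset K^2$ with $Q(L)\subset M$. By Hensel's lemma the reduction
$L/\pi L\to M/\pi M$ has no nonsingular zero. Each neighbour $P'$ of the
vertex $[M]$ is represented by a lattice $M'$ with
$M\supsetneq M'\supsetneq\pi M$. We call the induced quadratic form
$L/\pi L\to M/M'\cong k$ the \emph{form towards} $P'$.

For a quadratic form $f$ over $k$ we write $B_f$ for its polar form. We
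call $f$ \emph{semidefinite} if it has no nonsingular zero, that is, if
$f(x)=0$ implies $B_f(x,\cdot)=0$. The zeros of such a form make up a
linear subspace.

Finally, we say that a vertex $P$ \emph{points to} a neighbour $P'$ if
they are represented by lattices $M\supsetneq M'\supsetneq\pi M$ for which
there exist $x,y\in K^n$ with
\begin{equation}\label{eq:points}
Q(x)\in\pi M,\qquad Q(y)\in M,\qquad B(x,y)\in M'\setminus\pi M .
\end{equation}

\subsection{Some lemmas}

In the next three lemmas $Q$ is insoluble.

\begin{lemma}\label{lem:semi}
If $(L,M)$ is a model and $x,y\in L$ satisfy \eqref{eq:points}, then the
form towards $[M']$ is semidefinite.
\end{lemma}

\begin{proof}
Write the reduction as $(f,g)$, where $f$ is the form towards $[M']$.
The image of $x$ in $L/\pi L$, which we still call $x$, is a common zero
and hence a singular one. So \eqref{eq:points} gives $B_f(x,\cdot)=0$ and
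$B_g(x,\cdot)\ne0$.

Suppose that $f$ has a nonsingular zero. Then
$f\cong X_1X_2+f'(X_3,\dots,X_n)$, and the nonsingular zeros of $f$ span
the whole space. One of them, say $u$, therefore has $B_g(x,u)\ne0$.
Adding a multiple of $x$ to $u$ changes none of $f(u)$, $B_f(u,\cdot)$
and $B_g(x,u)$, so we may arrange that $g(u)=0$. The nonzero functional
$B_f(u,\cdot)$ vanishes at $x$, while $B_g(u,\cdot)$ does not. Thus $u$
is a nonsingular common zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $(L,M)$ be a model, and suppose that $Q$ is not definite at $[M]$.
Then $[M]$ points to a neighbour $P'$ such that the form towards $P'$ on
$L/\pi L$ is semidefinite.
\end{lemma}

\begin{proof}
A nonsingular zero of the form towards $P'$ remains one when $L$ is
enlarged. By \eqref{eq:bound} we may therefore assume that $L$ is maximal
subject to $Q(L)\subset M$. Let $L'=\{x\in L:Q(x)\in\pi M\}$. If
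$B(x,y)\notin\pi M$ for some $x\in L'$ and $y\in L$, then
\eqref{eq:points} holds with $M'=\OO B(x,y)+\pi M$, and
Lemma~\ref{lem:semi} finishes the proof.

Otherwise $B(L',L)\subset\pi M$. No $x\in L'\setminus\pi L$ has
$Q(x)\in\pi^2M$, since $L+\OO\pi^{-1}x$ would then contradict maximality.
So, for the norm $\beta$ attached to $M$, the function $\beta\circ Q$ is
$0$ on $L\setminus L'$ and $1$ on $L'\setminus\pi L$. Hence \eqref{eq:CS}
holds on $L\setminus\pi L$, and by scaling it holds everywhere. This is
contrary to hypothesis.
\end{proof}

\begin{lemma}\label{lem:edge}
Suppose that $P$ points to $P'$, and that $Q$ is not definite at the
midpoint of the edge $PP'$. Then there is a model $(L,M)$ with $[M]=P'$
whose form towards $P$ is not semidefinite.
\end{lemma}

\begin{proof}
Suppose there is no such model. Take $M_0=M$, $M_1=M'$ and $x,y$ as in
\eqref{eq:points}, and put $M_{i+2}=\pi M_i$. For large $N$ the lattice
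$L_0=\OO x+\OO y+\pi^N\OO^n$ satisfies $Q(L_0)\subset M_0$. Put
$L_i=\{u\in L_0:Q(u)\in M_i\}$ for $i\ge0$.

We claim that each $L_i$ is a lattice and that the form
$L_i/\pi L_i\to M_i/M_{i+1}$ is semidefinite. The second assertion for
$i$ implies the first for $i+1$. For odd $i$ the second assertion holds
by our supposition. For even $i$ it follows from Lemma~\ref{lem:semi},
because if $(x,y)$ satisfies \eqref{eq:points} for $(M_i,M_{i+1})$, then
$(\pi y,x)$ satisfies it for $(M_{i+2},M_{i+3})$.

The claim gives $B(L_i,L_{i+1})\subset M_{i+1}$ for all $i$. Hence
\[
B(L_i,L_j)\subset M_{\lceil(i+j)/2\rceil}
\]
whenever $|j-i|\le2$. If $j-i\ge3$, the same inclusion follows by
induction on $|j-i|$, since $\pi L_i\subset L_{i+4}$ and
$|j-(i+4)|<j-i$. Thus \eqref{eq:CS} holds for the midpoint norm on $L_0$,
and so everywhere, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

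Suppose that $Q$ is definite at no special point. Applying
Lemmas~\ref{lem:vertex} and~\ref{lem:edge} alternately, we obtain
vertices $P_0,P_1,\dots$ such that $P_d$ points to $P_{d+1}$ and
$P_{d+2}\ne P_d$. These form a ray, so after a change of basis
$P_d=[\pi^d\OO\oplus\OO]$.

Fix $d$, and take $x,y$ satisfying \eqref{eq:points} with
$M=\pi^{d+j}\OO\oplus\pi^j\OO$ and $M'=\pi^{d+j+1}\OO\oplus\pi^j\OO$ for
some $j$. The binary form $\pi^{-j}Q_2(Xx+Yy)$ is integral, and its
reduction has two distinct roots in $\PP^1(k)$. By Hensel's lemma there
are $x',y'\in\OO x+\OO y$ with
\[
Q_2(x')=Q_2(y')=0,\qquad v(B_2(x',y'))=j,
\]
where $B=(B_1,B_2)$. Since $Q_1$ takes values in $\pi^{d+j}\OO$ on
$\OO x+\OO y$, the bound \eqref{eq:bound} gives $v(x')+v(y')\ge d+j-C$.
On the other hand $j\ge v(x')+v(y')-C'$, where $C'$ depends only on
$Q_2$. So $d\le C+C'$ for all $d$, which is absurd. Hence $Q$ is definite
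at a special point.

If $\beta$ and $\beta'$ satisfy \eqref{eq:CS}, then so does
$\min(\beta,\beta')$. In a common splitting basis two given points of the
tree are $\beta_s$ and $\beta_t$ with $s\le t$, and for $s\le u\le t$ we
have $\beta_u=\min(\beta_s+u-s,\ \beta_t)$. This proves convexity. \qed

\subsection{Residue pairs}\label{sec:residue}

We now express definiteness in terms of coefficients. Let
$\delta,\tau_1,\dots,\tau_n\in\half\Z$ and put
\[
\nu_\tau(x)=\min_i\bigl(2v(x_i)+\tau_i\bigr).
\]
If $Q$ is insoluble and definite at $\beta_\delta$, then \eqref{eq:CS}
shows that $\half\beta_\delta\circ Q$ is a norm. Splitting it together
with the standard norm, we find that $\beta_\delta\circ Q=\nu_\tau$ for
some $\tau$, after a change of variables in $\GL_n(\OO)$. Consider the
conditions
\begin{equation}\label{eq:cong}
v(a_{ij})\ge\half(\tau_i+\tau_j),\qquad
v(b_{ij})\ge\half(\tau_i+\tau_j)-\delta .
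\end{equation}
When they hold, let $\bar a_{ij}$ and $\bar b_{ij}$ be the residues of
$a_{ij}\pi^{-(\tau_i+\tau_j)/2}$ and
$b_{ij}\pi^{\delta-(\tau_i+\tau_j)/2}$, each taken to be $0$ if the
exponent is not an integer. Divide the indices into \emph{classes}
according to the value of $\tau_i$ modulo $2$. The \emph{residue pair} of
a class $I$ is
\[
f_I=\sum_{i\le j\text{ in }I}\bar a_{ij}X_iX_j,\qquad
g_I=\sum_{i\le j\text{ in }I}\bar b_{ij}X_iX_j .
\]

\begin{lemma}\label{lem:criterion}
The pair $Q$ is insoluble and definite at $\beta_\delta$, with
$\beta_\delta\circ Q=\nu_\tau$, if and only if \eqref{eq:cong} holds and
every residue pair is insoluble over $k$.
\end{lemma}

\begin{proof}
The necessity of \eqref{eq:cong} is seen by evaluating $Q$ and $B$ on
basis vectors. Conversely, \eqref{eq:cong} implies
\[
\beta_\delta(Q(x))\ge\nu_\tau(x),\qquad
2\beta_\delta(B(x,y))\ge\nu_\tau(x)+\nu_\tau(y).
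\]
For $x\ne0$, let $I$ be the class with $\tau_i\equiv\nu_\tau(x)\pmod2$,
and let $\bar x\in k^I\setminus\{0\}$ be the vector of residues of
$x_i\pi^{(\tau_i-\nu_\tau(x))/2}$. The first inequality is strict exactly
when $f_I(\bar x)=g_I(\bar x)=0$. Every nonzero vector of $k^I$ arises as
some $\bar x$, and the lemma follows.
\end{proof}

Together, Theorem~\ref{thm:structure} and Lemma~\ref{lem:criterion} give
the analogue of Springer's theorem: a pair is insoluble if and only if,
in suitable coordinates and for suitable $\delta$ and $\tau$, it
satisfies \eqref{eq:cong} and has insoluble residue pairs.

\begin{lemma}\label{lem:nearest}
Suppose that the conditions of Lemma~\ref{lem:criterion} hold. Then $Q$
fails to be definite at $\beta_{\delta-1/2}$ if and only if
\begin{enumerate}
\item $\delta\in\Z$, and some $g_I$ is not semidefinite; or
\item $\delta\notin\Z$, and $\bar b_{ij}\ne0$ for some $i,j$ such that
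$\tau_i$ and $\tau_j$ are integers of opposite parity.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\ne0$ put $\epsilon(w)=1$ if $\beta_\delta(w)=v(w_2)+\delta$, and
$\epsilon(w)=0$ otherwise. Then
$\beta_{\delta-1/2}=\beta_\delta-\half\epsilon$. Put
\[
G=2\beta_\delta(B(x,y))-\nu_\tau(x)-\nu_\tau(y)\ge0,\qquad
G'=\half\bigl(\epsilon(Q(x))+\epsilon(Q(y))\bigr).
\]
The inequality \eqref{eq:CS} for $\beta_{\delta-1/2}$ fails at $(x,y)$
exactly when $\epsilon(B(x,y))=1$ and $G+G'<1$.

If $\delta\in\Z$, then $G\in\Z$. So failure means that
\begin{equation}\label{eq:attain}
2\bigl(v(B_2(x,y))+\delta\bigr)=\nu_\tau(x)+\nu_\tau(y)
\end{equation}
and, after possibly exchanging $x$ and $y$, that $\epsilon(Q(x))=0$.
Equivalently, $\bar x$ and $\bar y$ belong to the same class $I$, with
$B_{g_I}(\bar x,\bar y)\ne0$ and $g_I(\bar x)=0$.

If $\delta\notin\Z$, then $\epsilon(Q(x))=1$ exactly when
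$\nu_\tau(x)\notin\Z$, so that $G+G'\in\Z$. Failure now means that
\eqref{eq:attain} holds with $\nu_\tau(x)$ and $\nu_\tau(y)$ integers,
necessarily of opposite parity. Expanding $B_2(x,y)$ and using
\eqref{eq:cong}, we see that this happens for some $x,y$ if and only if
it happens for two basis vectors.
\end{proof}

\section{The density of soluble pairs over a local field}

From now on $k=\F_q$. We write $z=1/q$ and
\[
\phi_m=\prod_{i=1}^m(1-z^i),\qquad\psi_m=\prod_{i=1}^m(1-z^{2i}).
\]

\subsection{Counts of quadratic forms over $\F_q$}\label{sec:counts}

Every quadratic form in $m$ variables over $\F_q$ is the orthogonal sum
of the zero form in $r$ variables, $h$ hyperbolic planes, and an
anisotropic form in $c\le2$ variables, where $m=r+2h+c$. The \emph{shape}
$(r,h,c)$ determines the form up to equivalence and scaling. The
semidefinite forms are those with $h=0$.

\begin{lemma}\label{lem:kappa}
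A random form in $m=r+2h+c$ variables has shape $(r,h,c)$ with
probability
\[
\kappa(r,h,c)=z^{r(r+1)/2}\,\frac{\phi_m}{\phi_r}\,\gamma_c(h),
\]
where
\[
\gamma_0(h)=\frac{1+z^h}{2\psi_h},\qquad
\gamma_1(h)=\frac1{\psi_h},\qquad
\gamma_2(h)=\frac{1-z^{h+1}}{2\psi_{h+1}} .
\]
\end{lemma}

\begin{proof}
For $r=0$ this follows from the orders of the finite orthogonal groups.
In general there are $q^{r(m-r)}\phi_m/(\phi_r\phi_{m-r})$ choices for the
radical, and a form descends to the quotient by a given one with
probability $z^{r(m-r)+r(r+1)/2}$.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $g$ have shape $(r,h,c)$, and let $\omega(r,h,c)$ be the probability
that $(f,g)$ is insoluble over $\F_q$ for a random form $f$. Then
$\omega(r,0,c)=\alpha_r$, where
\[
\alpha_0=1,\qquad\alpha_1=1-z,\qquad\alpha_2=\half(1-z)^2,\qquad
\alpha_r=0\quad(r\ge3).
\]
For $h\ge1$ the nonzero values are as follows:
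\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|l|}\hline
(r,h,c)&\text{Quadric }g=0&\omega(r,h,c)\\ \hline\hline
(0,1,0)&\text{two points}&(1-z)^2\\
(1,1,0)&\text{two lines}&\frac14(1-z)^3\\
(0,1,1)&\text{smooth conic}&\frac18(1-z)^2(3+z+2z^2)\\
(1,1,1)&\text{cone}&\frac14z^2(1-z)^3\\
(0,2,0)&\text{split surface}&\frac14z^2(1-z)^3(1-z-z^2)\\
(0,1,2)&\text{nonsplit surface}&\frac14z^2(1-z)^2(1+3z^2+2z^3)\\ \hline
\end{array}
\]
\end{lemma}

\begin{proof}
If $h=0$, we require $f$ to be anisotropic on the radical of $g$, and this
has probability $\alpha_r$. By the Chevalley--Warning theorem, $\omega=0$
if $r+h\ge3$ or $r+2h+c\ge5$. This leaves the six shapes listed.

The first entry is clear. For the second, $f$ must be nonzero at the point
where the lines meet; given this, it has no root on each line with
probability $\half(1-z)$, independently. On a smooth conic $f$ restricts
to a uniformly random binary quartic. Up to scaling,
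$\frac18q(q-1)(3q^2+q+2)$ binary quartics have no root, as one sees by
counting irreducible quartics and products of two irreducible quadratics
(this count is also given in \cite{BCF2}). This gives the third entry.

In the last three cases let $S\subset\PP^3$ be the surface $g=0$. We
count the classes of $f$ modulo $g$, of which there are $q^9$ in all. If
$(f,g)$ is insoluble, then $f$ cuts out a divisor of degree $4$ on $S$
with no $\F_q$-point, and this divisor determines the class of $f$ up to
scaling. Its geometric components have geometric genus at most $1$, so by
the Hasse--Weil bound none of them is defined over $\F_q$. The divisor
therefore consists of two conjugate conics, or of lines.

Call a line over $\F_q$ \emph{external} if it contains no point of
$S(\F_q)$. The number $e$ of external lines is $\half q^3(q-1)$,
$\half q^2(q-1)^2$ and $\half q^2(q^2+1)$ in the three cases~\cite{Hir}.
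There are $\half q(q-1)^2e$ forms of shape $(2,0,2)$ whose radical is an
external line. They cut out exactly those divisors without $\F_q$-points
that are sums of two conjugate plane sections. Two of them can be
congruent modulo $g$ only if the divisor consists of lines. It remains to
correct this count for such divisors.

On the cone every line contains the vertex, so there are none. On the
split surface we must have a conjugate pair of lines from each ruling.
This gives $\frac14q^2(q-1)^3$ classes, and each has been counted twice.
On the nonsplit surface Frobenius exchanges the rulings, and the two lines
in an orbit of size two meet in an $\F_q$-point. So the lines form one
orbit of size four. There are $\half(q^4-q^2)$ such orbits, each giving
$q-1$ insoluble classes not yet counted. Making these corrections and
dividing by $q^9$ gives the last three entries.
\end{proof}

We shall need the averages
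\[
\sigma(r,h,m)=\sum_{r'+2h'+c=m}\kappa(r',h',c)\,\omega(r+r',h+h',c),
\qquad
\sigma^0(r,m)=\sum_{r'+c=m}\kappa(r',0,c)\,\alpha_{r+r'},
\]
where $0\le c\le2$. Suppose that $f$ is random, and that $g$ is the
orthogonal sum of a form of shape $(r,h,0)$ and a random form in $m$
variables. Then $\sigma(r,h,m)$ is the probability that $(f,g)$ is
insoluble. When $h=0$, the probability that $(f,g)$ is insoluble and $g$
is semidefinite is $\sigma^0(r,m)$.

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:prooflocal}

\subsubsection{The type of an insoluble pair}

Let $Q$ be insoluble, with coefficients in $\OO$. By
Theorem~\ref{thm:structure}, among the special points at which $Q$ is
definite there is a unique one nearest to $\beta_0$. Let $\delta$ be its
distance from $\beta_0$. Acting by $\GL_2(\OO)\times\GL_n(\OO)$, we may
assume that this point is $\beta_\delta$ and that
$\beta_\delta\circ Q=\nu_\tau$ with $\tau_1\le\dots\le\tau_n$. The
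$\tau_i$ are the jumps of the filtration induced on $\OO^n/\pi\OO^n$, and
so do not depend on the choices made. We call $(\delta,\tau)$ the
\emph{type} of $Q$. Since $Q$ is integral,
\begin{equation}\label{eq:adm}
\delta\in\half\Z_{\ge0},\qquad\tau_1\le\dots\le\tau_n,\qquad
\tau_i\in\Z_{\ge0}\cup(\delta+\Z_{\ge0}).
\end{equation}
From now on a type is any $(\delta,\tau)$ satisfying \eqref{eq:adm}. We
write $w(\delta,\tau)$ for the density of insoluble pairs of that type, so
that
\begin{equation}\label{eq:series}
1-\rho_n(K)=\sum_{(\delta,\tau)}w(\delta,\tau).
\end{equation}
An index $i$ is \emph{low} if $\tau_i<\delta$. In that case $\tau_i$ is an
integer.

\subsubsection{Evaluation of $w(\delta,\tau)$}

Put
\[
E(\delta,\tau)=\sum_{i\le j}\left(
\Bigl\lceil\frac{\tau_i+\tau_j}2\Bigr\rceil
-\Bigl\lceil\frac{\tau_j-\tau_i}2\Bigr\rceil
+\max\Bigl(0,\Bigl\lceil\frac{\tau_i+\tau_j}2-\delta\Bigr\rceil\Bigr)\right).
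\]
We also define a factor $\theta(\delta,\tau)$. If $\delta\notin\Z$, let
$\ell$ be the number of pairs $i<j$ such that $\tau_i$ and $\tau_j$ are
integers of opposite parity with $\tau_i+\tau_j\ge2\delta$, and put
\[
\theta(\delta,\tau)=(1-z^\ell)\prod_{\text{classes }I}\alpha_{|I|}.
\]
If $\delta\in\Z$, there are two classes $I_0$ and $I_1$, possibly empty.
Suppose that a class $I$ has $a$ low indices and $b$ others. If $a\ge3$,
put $\Omega_I=D_I=0$. Otherwise, for each low $i\in I$ count the
$j\in I$ with $\tau_i+\tau_j\ge2\delta$. List these counts, together with
$2-a$ zeros, as $s_1\le s_2$, and put
\[
\lambda_0=z^{s_1+s_2},\qquad
\lambda_2=(1-z^{s_1})(1-z^{s_2-1}),\qquad
\lambda_1=1-\lambda_0-\lambda_2,
\]
\[
\Omega_I=\sum_{h=0}^{\min(a,b)}\lambda_h\,\sigma(a-h,h,b-h),\qquad
D_I=\lambda_0\,\sigma^0(a,b).
\]
We then set
\[
\theta(0,\tau)=\Omega_{I_0}\Omega_{I_1},\qquad
\theta(\delta,\tau)=\Omega_{I_0}\Omega_{I_1}-D_{I_0}D_{I_1}
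\quad(\delta=1,2,\dots).
\]

\begin{proposition}\label{prop:w}
Let $m_t$ be the number of $i$ with $\tau_i=t$. Put $T_0=1$, and
$T_\delta=(1+z)z^{-\lceil\delta\rceil}$ for $\delta>0$. Then
\[
w(\delta,\tau)=T_\delta\,\frac{\phi_n}{\prod_t\phi_{m_t}}\,
z^{E(\delta,\tau)}\,\theta(\delta,\tau).
\]
\end{proposition}

\begin{proof}
There are $T_\delta$ special points at distance $\delta$ from $\beta_0$.
The stabilizer of $\nu_\tau$ in $\GL_n(\OO)$ consists of the matrices
$(u_{ij})$ with $2v(u_{ij})\ge\tau_j-\tau_i$. So the orbit of $\nu_\tau$
has
\[
\frac{\phi_n}{\prod_t\phi_{m_t}}\,
q^{\sum_{i<j}\lceil(\tau_j-\tau_i)/2\rceil}
\]
elements. Multiplying this by the probability of \eqref{eq:cong} gives
$z^E\phi_n/\prod_t\phi_{m_t}$. The group $\GL_2(\OO)\times\GL_n(\OO)$
preserves the measure. By convexity and Lemma~\ref{lem:criterion}, it
therefore suffices to show that $\theta$ is the probability, given
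\eqref{eq:cong}, that the residue pairs are insoluble and that, if
$\delta>0$, the condition of Lemma~\ref{lem:nearest} holds.

Given \eqref{eq:cong}, the residues are independent. The residue
$\bar a_{ij}$ is uniform if $\half(\tau_i+\tau_j)$ is an integer, and
$\bar b_{ij}$ is uniform if $\half(\tau_i+\tau_j)-\delta$ is a nonnegative
integer. All the others are zero.

Suppose that $\delta\notin\Z$. In each class one of $f_I$, $g_I$ is
uniform and the other is zero, so the residue pair is insoluble with
probability $\alpha_{|I|}$. The condition of Lemma~\ref{lem:nearest} is
that $\ell$ further uniform residues do not all vanish. This gives
$\theta$.

Suppose that $\delta\in\Z$. Then $f_I$ is uniform. Write $X$ for the $a$
low variables of $I$ and $Y$ for the $b$ others. We have
$g_I=X^TAY+g'(Y)$, where $g'$ is uniform, and the entry $A_{ij}$ is
uniform if $\tau_i+\tau_j\ge2\delta$ and zero otherwise. If $a\ge3$ the
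residue pair has a zero with $Y=0$. If $a\le2$, the sets of free positions
in the rows of $A$ are nested, so $A$ has rank $h$ with probability
$\lambda_h$. Given $A$, separate changes of the variables $X$ and $Y$ put
$g_I$ in the form $X_1Y_1+\dots+X_hY_h+g'(Y)$, with $g'$ still uniform.
The terms of $g'$ involving $Y_1,\dots,Y_h$ can be absorbed into
$X_1,\dots,X_h$. Thus $g_I$ is the orthogonal sum of a form of shape
$(a-h,h,0)$ and a random form in $b-h$ variables.

It follows that the residue pair is insoluble with probability
$\Omega_I$, and insoluble with $g_I$ semidefinite with probability $D_I$.
The two classes are independent, so we again obtain $\theta$.
\end{proof}

\subsubsection{Conclusion of the proof of Theorem \ref{thm:local}}

We sum \eqref{eq:series} by relating each type to a smaller one. The
\emph{marks} of a type are the elements of the set
\[
\{0,\ \delta,\ |\tau_1-\delta|,\ \dots,\ |\tau_n-\delta|\}.
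\]
A \emph{gap} is a pair $J=(\mu,\mu')$ of consecutive marks, and its length
is $\mu'-\mu>0$. It divides the indices into three sets:
$J^-=\{i:\tau_i\le\delta-\mu'\}$, $J^+=\{i:\tau_i\ge\delta+\mu'\}$, and
the remainder $J^0$. With $a=|J^-|$ and $b=|J^+|$, put
\[
\varepsilon(J)=
\begin{cases}
(n-a)(n-a+1)+b(n-a+b+2)-2&\text{if }\mu'\le\delta,\\
b(n+b+2)&\text{if }\mu\ge\delta .
\end{cases}
\]
In the first case we \emph{stretch} $J$ by adding $2$ to $\delta$, and
adding $0$, $2$ or $4$ to $\tau_i$ according as $i$ lies in $J^-$, $J^0$
or $J^+$. In the second case $J^-$ is empty, and we stretch $J$ by adding
$2$ to $\tau_i$ for $i\in J^+$. Either operation lengthens $J$ by $2$, and
changes neither the other lengths nor any of the numbers $\varepsilon$.
It can be reversed whenever $J$ has length greater than $2$.

\begin{lemma}\label{lem:stretch}
Stretching $J$ multiplies $w(\delta,\tau)$ by $z^{\varepsilon(J)}$. If
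$\theta(\delta,\tau)\ne0$, then $\varepsilon(J)>0$.
\end{lemma}

\begin{proof}
Stretching preserves the classes, the multiplicities of the $\tau_i$, and
the signs of all the numbers $\tau_i+\tau_j-2\delta$. It also preserves
$\delta$ modulo $1$, and whether $\delta=0$. So only the factor
$T_\delta z^E$ changes. Put $m=|J^0|=n-a-b$.

In each summand of $E$, the difference of the first two terms increases
by the amount added to $\tau_i$. The total of these increases is
$(n-a)(n-a+1)+b(b+1)$ in the first case, and $b(b+1)$ in the second. The
third term increases by $2$ if $i,j\in J^+$, by $1$ if $i\in J^0$ and
$j\in J^+$, and is otherwise unchanged. This adds $b(b+1)+mb$. Finally,
$T_\delta$ is multiplied by $z^{-2}$ in the first case. Adding these
exponents gives $\varepsilon(J)$.

If $\varepsilon(J)\le0$, then $\mu'\le\delta$, $b=0$ and $m\le1$. Hence
$\delta>0$ and $\tau_i+\tau_j<2\delta$ for all $i<j$. So every
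$\bar b_{ij}$ other than $\bar b_{nn}$ vanishes, neither condition of
Lemma~\ref{lem:nearest} can hold, and $\theta=0$.
\end{proof}

Call a type \emph{reduced} if all its gaps have length at most $2$. Every
type arises from a unique reduced type by stretching each gap a uniquely
determined number of times. A reduced type has all its marks at most
$2n+2$, so there are only finitely many. Summing the geometric series in
\eqref{eq:series}, we find that $\rho_n(K)=R_n(q)$, where
\begin{equation}\label{eq:finite}
R_n(1/z)=1-\sum_{\substack{(\delta,\tau)\text{ reduced}\\
\theta(\delta,\tau)\ne0}}
T_\delta\,\frac{\phi_n}{\prod_t\phi_{m_t}}\,
\frac{z^{E(\delta,\tau)}\,\theta(\delta,\tau)}
{\prod_{\text{gaps }J}\bigl(1-z^{\varepsilon(J)}\bigr)} .
\end{equation}
Here $\theta$ is regarded as a polynomial in $z$. Each term is a rational
function of $z$ that does not depend on $K$, and
Theorem~\ref{thm:local} is proved. \qed

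\subsection{Proof of Theorem \ref{thm:values}}\label{sec:values}

\subsubsection{Evaluation of $R_n$ for $n\le4$}

What remains for $n\le4$ is to add up the terms of \eqref{eq:finite}.
Write $[c_0,c_1,\dots]$ for $c_0+c_1z+\cdots$. For $n=1$ and $n=2$ the sum
equals $1$, as it must, since almost all such pairs are insoluble. For
$n=3$ we find
\[
1-R_3(1/z)=\frac{\phi_3\cdot[3,4,7,12,13,16,20,15,20,16,13,12,7,4,3]}
{8(1-z^5)(1-z^6)(1-z^9)} .
\]
This is invariant under $z\mapsto1/z$, the symmetry expected of splitting
densities for a generically finite cover~\cite{GWY}. It is a useful
check, since the symmetry plays no part in our derivation.

For $n=4$, a type with $\theta\ne0$ has at most three low indices. The
types with at most one, exactly two, and exactly three low indices
contribute
\[
\frac{z^2\phi_4\,S_i}{8(1-z^7)(1-z^8)(1-z^9)(1-z^{10})(1-z^{16})}
\]
to the sum, for $i=1,2,3$ respectively, where
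\begin{align*}
S_1=[\,&2,-2,3,3,5,-1,5,5,15,1,3,3,10,7,1,0,10,7,-13,3,\\
&5,-4,-7,-7,-2,2,-19,-7,1,-6,-9,-1,-5,-1,-3,-5,1,3,-3\,],\\
S_2=[\,&2,2,0,0,2,-1,8,0,2,6,4,4,7,4,2,-1,1,2,4,-6,\\
&-5,3,2,-8,-13,0,0,-6,-6,-2,-2,3,-6,-2,0,2,-2\,],\\
S_3=[\,&0,0,4,-4,8,0,10,-6,10,-2,10,2,0,4,6,6,-4,0,0,0,\\
&2,-10,-4,0,-2,-2,-10,2,-10,6,-12,0,-4,4,-4\,].
\end{align*}
We have $S_1+S_2+S_3=(1-z^{10})z^{28}P(1/z)$, which gives the stated
formula for $R_4$.

\subsubsection{The leading term for $5\le n\le8$}

By \eqref{eq:finite}, we must find the types for which $w(\delta,\tau)$
vanishes to the least order at $z=0$. Assume that $\theta\ne0$. Then each
class has at most four indices, of which at most two are low. If
$\delta\notin\Z$, each class has at most two indices, and since $\ell>0$
there are at most three low indices in all. A class of four indices, none
of them low, makes $\theta$ divisible by $z^2$, because
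$\sigma(0,0,4)=\frac14z^2+O(z^3)$ and $\sigma^0(0,4)=O(z^3)$.

Let $m\ge1$ be the number of indices that are not low, and let $m'$ be the
number with $\tau_i>\delta$. Let $n-N_t$ be the number of low indices with
$\tau_i<t$, so that $N_1\ge n-2$ and $N_2\ge n-4$. The summand of $E$
indexed by $i\le j$ is at least $\tau_i$ if $i$ is low. Otherwise it
exceeds $\lceil\delta\rceil$ by
$\tau_i-\delta+\lceil\half(\tau_i+\tau_j)-\delta\rceil$ if $\delta\in\Z$,
and by at least $2(\tau_i-\delta)$ if $\delta\notin\Z$. Writing $\Psi$ for
the sum of these excesses, we have
\[
E-\lceil\delta\rceil\ \ge\
\sum_{t=1}^{\lceil\delta\rceil}\left(\binom{N_t+1}2-1\right)+\Psi .
\]
If $\delta\in\Z$, then $\Psi\ge m'(m+1)$ and $m-m'\le4$. If
$\delta\notin\Z$, then no value occurs more than twice among the
$\tau_i$, so $\Psi\ge1,3,7,13$ for $m\ge3,4,5,6$ respectively.

Suppose that $\delta\ge\frac32$ and $N_2=n-4$. Then $\delta\in\Z$, each
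class has two low indices, and $m=n-4$. At most two indices have
$\tau_i=\delta$, so $m'\ge n-6$. Also $m'\ge1$: otherwise each $g_I$ has
a radical of dimension at least $2$, and Lemma~\ref{lem:omega} shows that
it must be semidefinite, whence $\theta=0$.

These remarks give the following lower bounds for the order of
$w(\delta,\tau)$ at $z=0$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|c|}\hline
&n=5&n=6&n=7&n=8\\ \hline\hline
\delta=0&8&16&26&40\\
\delta=\frac12&6&12&\mathbf{21}&\mathbf{33}\\
\delta=1&\mathbf{5}&\mathbf{11}&22&36\\
\delta\ge\frac32,\ N_2\ge n-3&7&14&23&34\\
\delta\ge\frac32,\ N_2=n-4&7&14&23&39\\ \hline
\end{array}
\]
Equality in a bold entry forces $m=n-2$ and the least possible value of
$\Psi$. So it is attained by exactly one type, namely
\begin{align*}
\delta&=1,&\tau&=(0,0,1,1,1),&w&\sim\tfrac12\cdot\tfrac38\,z^5;\\
\delta&=1,&\tau&=(0,0,1,1,1,1),&w&\sim\tfrac12\cdot\tfrac14\,z^{11};\\
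\delta&=\half,&\tau&=(0,0,\half,\half,1,1,\tfrac32),&w&\sim\tfrac18\,z^{21};\\
\delta&=\half,&\tau&=(0,0,\half,\half,1,1,\tfrac32,\tfrac32),&w&\sim\tfrac1{16}\,z^{33}.
\end{align*}
This completes the proof of Theorem~\ref{thm:values}. \qed

\section{The density of locally soluble pairs over $\Z$}\label{sec:global}

To prove Theorem~\ref{thm:global} we use the following result of Poonen
and Stoll \cite[Lemmas 20 and 21]{PS}, which is based on Ekedahl's sieve.
Suppose that we are given subsets $U_p\subset\Z_p^N$ and a cone
$U_\infty\subset\R^N$, all with boundary of measure zero. Suppose also
that there is a closed subscheme $Y\subset\mathbb A^N_\Z$, with $Y_\Q$ of
codimension at least $2$, such that $U_p$ reduces into $Y(\F_p)$ for all
large $p$. Then the density of the points of $\Z^N$ lying in none of these
sets is the product of the local densities of their complements.

Take $N=n(n+1)$, and let $U_p$ be the set of pairs insoluble over $\Q_p$.
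Let $U_\infty$ be either empty or the semialgebraic cone of pairs
insoluble over $\R$. The set $U_p$ is open, and solubility is an open
condition on pairs defining a smooth intersection of codimension $2$. So
the boundary of $U_p$ lies in the locus $\Delta$ of pairs with a singular
common zero over the algebraic closure, which has measure zero.

The variety $\Delta$ is irreducible. Indeed, it is the image of a vector
bundle over $\PP^{n-1}\times\PP^1$, whose fibres consist of the pairs that
vanish at a given point and have a given member singular there. Let $Y$ be
the complement of the open set of pairs defining a geometrically integral
scheme of dimension $n-3$. Since $n\ge4$, smooth intersections are
geometrically integral, so $Y_\Q\subset\Delta$. The inclusion is strict,
as is shown by an irreducible nodal quartic curve in $\PP^3$ or a cone
over it. Hence $Y_\Q$ has codimension at least $2$. For large $p$, the
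Lang--Weil estimate shows that a pair over $\F_p$ lying outside $Y$ has a
nonsingular zero, so by Hensel's lemma $U_p$ reduces into $Y(\F_p)$. The
two product formulae now follow from Theorem~\ref{thm:local}.

Finally, smooth intersections of two quadrics satisfy the Hasse principle
for $n\ge9$ by the work of Colliot-Th\'el\`ene, Sansuc and
Swinnerton-Dyer~\cite{CSS}, and for $n=8$ by that of
Heath-Brown~\cite{HB}. The integral points of $\Delta$ have density zero,
so the last assertion of Theorem~\ref{thm:global} follows. \qed

\end{document}
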